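\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\DT}{\textit{DT}}
\newcommand{\EMST}{\textit{EMST}}
\newcommand{\Dflip}{D_{\mathrm{flip}}}
\newcommand{\Dcross}{D_{\mathrm{cross}}}
\newcommand{\Dvio}{D_{\mathrm{vio}}}
\newcommand{\dcross}{d_{\mathrm{cross}}}
\newcommand{\dvio}{d_{\mathrm{vio}}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal and Flip-Sensitive Algorithms for\\ Delaunay Triangulations with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabello, Chan, and Giannopoulos asked how fast the Delaunay triangulation $\DT(P)$ of $n$ points in the plane can be recovered from a predicted triangulation $G$. We improve all three of their main results to optimal deterministic bounds, and we reduce the cost per edge flip exponentially.
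\begin{enumerate}
\item We compute $\DT(P)$ deterministically in $O(n+\sum_e\log(1+c_e))$ time, where $e$ ranges over any chosen spanning tree of $G$ and $c_e$ is the number of edges of the Euclidean minimum spanning tree that $e$ crosses. This gives the optimal bounds $O(n+D\log n)$ for $D$ wrong edges and $O(n\log(2+X/n))$ for $X$ crossings or $X$ circumcircle violations.
\item If $G$ is an adversarial completion of a random subset of the Delaunay edges, each kept with probability $\rho$, the same algorithm takes $O(n\log(2/\rho))$ time with high probability. This is also optimal.
\item If $\Dflip$ flips turn $G$ into $\DT(P)$, a randomized algorithm takes $O(n+\Dflip(\log\log n)^6)$ expected time. The previous bound was $O(n+\Dflip\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Repairing a predicted Delaunay triangulation}

A nearly sorted list can be sorted in less than $n\log n$ time. Cabello, Chan, and Giannopoulos~\cite{CCG} introduced a planar counterpart of this problem. The input is a set $P$ of $n$ points together with a triangulation $G$ of $P$. The task is to compute the Delaunay triangulation $\DT(P)$ in time that depends on the error of the prediction $G$. They measure the error in several ways:
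\begin{itemize}
\item $D$ counts the edges of $G$ that are not Delaunay edges.
\item $\Dflip$ is the length of a shortest sequence of edge flips from $G$ to $\DT(P)$. Clearly $D\le\Dflip$.
\item $\Dcross$ counts the crossings between $G$ and $\DT(P)$, and $\dcross$ is the largest number on one edge of $G$.
\item $\Dvio$ counts the pairs formed by a triangle of $G$ and a point strictly inside its circumcircle, and $\dvio$ is the largest number for one triangle.
\end{itemize}
They also study a \DEF{probabilistic model}. Each Delaunay edge is kept independently with probability $\rho$, and an adversary extends the kept edges to a triangulation $G$.

\subsection{Two questions}

The bounds of~\cite{CCG}, which to our knowledge are the best published, appear in Table~\ref{tbl}. The randomized bound in terms of $D$ is optimal, but it charges $\log n$ for every wrong edge, however slight the error. The bounds in terms of $\dcross$ and $\dvio$ charge every edge for the worst one. The open problems in that paper lead to two questions.
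\begin{center}\it
Question 1: can a deterministic algorithm pay for each edge only the logarithm of its own error?\\[1ex]
Question 2: can an algorithm pay less than $\log n$ per flip?
\end{center}
The first does not settle the second, because $O(n)$ flips can create $\Omega(n^2)$ crossings.

\begin{table}[t]\centering\small
\begin{tabular}{|l|l|l|}\hline
setting & bound in~\cite{CCG} & new bound\\\hline\hline
wrong edges & $O(n+D\log^3n)$;\ \ $O(n+D\log n)^\dagger$ & $O(n+D\log n)$\\\hline
crossings & $O(n\log^*n+n\log\dcross)$ & $O(n\log(2+\Dcross/n))$\\\hline
violations & $O(n\log^*n+n\log\dvio)$ & $O(n\log(2+\Dvio/n))$\\\hline
probabilistic model & $O(n\log\log n+n\log(1/\rho))$ & $O(n\log(2/\rho))$\\\hline
flips & $O(n+\Dflip\log n)^\dagger$ & $O(n+\Dflip(\log\log n)^6)^\dagger$\\
 & & $O((n+\Dflip)(\log\log n)^2)^\dagger$\\\hline
\end{tabular}
\caption{A dagger marks the expected time of a randomized algorithm. The first four new bounds are optimal.}\label{tbl}
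\end{table}

\subsection{Our contributions}

We answer both questions affirmatively. None of our algorithms needs to know the error.
\begin{enumerate}
\item Let $c_e$ be the number of edges of the Euclidean minimum spanning tree $\EMST(P)$ that a segment $e$ crosses. From any crossing-free spanning tree $T$, we compute $\DT(P)$ deterministically in time
\[O\Big(n+\sum_{e\in T}\log(1+c_e)\Big)\]
(Theorem~\ref{thm:main}). This derandomizes the $O(n+D\log n)$ bound, removes the $\log^*n$ terms, and replaces maximum errors by average errors.
\item The same algorithm removes the $n\log\log n$ term in the probabilistic model (Theorem~\ref{thm:prob}). It also repairs $k$ random flips in $O(n+k)$ time with high probability.
\item For arbitrary flips, we reduce the cost per flip from $\log n$ to $(\log\log n)^{O(1)}$ (Theorems~\ref{thm:subset} and~\ref{thm:flip}). For $\Dflip=\Theta(n)$, the earlier bound was no better than starting from scratch.
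\end{enumerate}
Appendix~\ref{app:lower} proves the lower bounds that match the first four rows of the table.

\subsection{Related work}

Devillers~\cite{Dev} computed $\DT(P)$ from $\EMST(P)$ in $O(n\log^*n)$ expected time, and Chin and Wang~\cite{CW} did so in linear time. The randomized algorithms of~\cite{CCG} extend Devillers' method. We build instead on the linear-time reduction from Delaunay triangulations to compressed quadtrees by L\"offler and Mulzer~\cite{LM}. Van der Hoog et al.~\cite{HRSW} study a different kind of hint, namely presorted coordinates.

Our bound for flips adapts Wilber's alternation bound for binary search trees~\cite{Wil}, which Demaine et al.~\cite{DHIP} used to obtain $O(\log\log n)$-competitive trees. Kozma and Saranurak~\cite{KS} related search trees to flips in rectangulations; see also Ackerman et al.~\cite{Ack}.

\subsection{Our techniques}

\begin{itemize}
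\item The deterministic algorithm inserts the points into a tree of boxes in the style of~\cite{AMNSW,Bes}. The boxes are grouped into cells of doubly exponential sizes, as in exponential search trees~\cite{AT}. Each cell caches the cells in which searches starting from it have ended (Section~\ref{sec:inc}).
\item Planarity implies that edges with few crossings join few distinct pairs of cells, so they cause few cache misses (Section~\ref{sec:det}). Opler~\cite{Opl} exploits a comparable sparsity to sort pattern-avoiding sequences.
\item For flips, we reduce the problem to merging sorted lists of points that lie in thin, stacked wedges. The cost of a merge depends on how often the two lists alternate. We show that every flip sequence must pay for these alternations (Section~\ref{sec:flip}).
\end{itemize}

\subsection{Open questions}

We do not reach the $O(n+\Dflip)$ bound asked about in~\cite{CCG}, except for random flips. We also leave open whether our flip bounds can be achieved deterministically.

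\section{An incremental algorithm with caches}\label{sec:inc}

We work on a real RAM with $O(\log n)$-bit integer words and no floor function on reals. Points are in general position: no three are collinear, no four are cocircular, and all distances are distinct. Logarithms are binary. Recall that $\EMST(P)$ is a subgraph of $\DT(P)$ with degrees at most 6, and can be extracted from it in linear time~\cite{CT}.

A \DEF{box} is a product of two half-open intervals. The \DEF{size} of a rectangle is the length of its longer side. A \DEF{box tree} is a rooted tree of boxes whose root is a square containing $P$. Each inner node is either cut into two children by an axis-parallel line, or has an only child, which is a smaller box inside it. We require:
\begin{enumerate}
\item[(B1)] All aspect ratios are at most 200. They are at most 10 for leaves, only children, and parents of only children.
\item[(B2)] If $I$ is the only child of $B$, then each of the four margins between corresponding sides of $I$ and $B$ is either $0$ or at least $\size(I)/5$.
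\item[(B3)] The stored points lie in distinct leaves.
\end{enumerate}

\begin{lemma}\label{lem:insert}
Given a new point $q$ and the smallest box $B$ containing it, we can store $q$ in $O(1)$ time by adding $O(1)$ boxes inside $B$.
\end{lemma}
\begin{proof}
If $B$ is an empty leaf, store $q$ there. Otherwise let $I$ be the only child of $B$, or the point stored in $B$ (of size 0). Let $R$ be the bounding rectangle of $I\cup\{q\}$, and let $d=\size(R)$. Move each side of $R$ outward: to the corresponding side of $B$ if that is within distance $2d$, and by $d$ otherwise. The resulting box $J$ has size at most $5d$. Each of its side lengths is at least $d$ or equals that of $B$, so its aspect ratio is at most 10. Its margins in $B$ are $0$ or at least $d$. If $J\ne B$, make $J$ the only child of $B$.

If $\size(I)<d/4$, cut $J$ along the perpendicular bisector of the longer side of $R$. This separates $q$ from $I$, and both halves have aspect ratio at most 10 by the same argument. Place $I$ in its half. Each margin of $I$ is unchanged or at least $d/4$.

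If $\size(I)\ge d/4$, cut $J$ along the sides of $I$, at most four times, until $I$ is one of the parts. By (B1) and (B2), all resulting side lengths lie in $[d/40,5d]$. Then halve the new leaves $O(1)$ times to restore (B1).
\end{proof}

Let $M$ be a set of boxes of the tree that includes the root. The \DEF{holes} of $B\in M$ are the maximal boxes of $M$ properly inside $B$. The \DEF{cell} of $B$ is $B$ minus its holes. The cells partition the root.

\begin{lemma}\label{lem:pack}
If $M$ consists of the root and all boxes of size at least $r$, then a square of side $O(r)$ meets $O(1)$ cells of $M$.
\end{lemma}
\begin{proof}
We may assume that the root has size at least $r$. A nonempty cell is a box of size at least $r$, one part of a cut box of size at least $r$, or a difference $B\setminus I$ as in (B2) with $\size(I)\ge r$. By (B1) and (B2), every point of the cell lies in a square of side $\Omega(r)$ contained in the closure of the cell. The claim follows by comparing areas.
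\end{proof}

\begin{lemma}\label{lem:convert}
From a box tree with $O(n)$ boxes that stores $P$, we can compute $\DT(P)$ in $O(n)$ deterministic time.
\end{lemma}
The proof converts the tree to a compressed quadtree and is given in Appendix~\ref{app:convert}.

It remains to locate each new point quickly. Suppose we are given a rooted tree on $P$ in which every node has at most two children. We call its edges \DEF{links}, and call the parent of $q$ the \DEF{guide} of $q$. We insert the points so that each comes after its guide.

\paragraph{Levels.}
Let $s_i=2^{2^i}$. We maintain sets of boxes $M_0\supseteq M_1\supseteq\dots\supseteq M_H$, where $M_0$ contains all boxes and every cell has at most two holes. Initially each set contains only the root. The cells of $M_i$ form \DEF{level $i$}. The \DEF{subcells} of a level-$i$ cell are the level-$(i-1)$ cells that make it up; they form a binary tree.

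When a level-$i$ cell acquires more than $2s_{i-1}$ subcells, we \DEF{split} it. With $O(1)$ centroid cuts, we break its tree of subcells into parts of at most $s_{i-1}$ nodes. We add the top boxes of the parts to $M_i$. We also add the lowest common ancestors in $M_{i-1}$ of all pairs among these boxes and the old holes. This replaces the cell by $O(1)$ new cells, each with at most two holes and at most $s_{i-1}$ subcells.

A cell must gain $s_{i-1}$ subcells before it is split, and $s_0s_1\cdots s_{i-1}=s_i/2$. So there are at most $C^in/s_i$ splits at level $i$, for a constant $C$. Let $H$ be the first $i\ge1$ for which this bound is below 1. Then level $H$ always has a single cell, and $2^H=O(\log n)$. For $1\le i<H$:
\begin{equation}\label{eq:levels}
s_i\le C^in,\quad\text{$O(C^in/s_i)$ level-$i$ cells ever exist,}\quad\text{and each holds at most $2^is_i$ points.}
\end{equation}

\paragraph{Searching.}
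Giora and Kaplan~\cite{GK} maintain $k$ disjoint horizontal segments under insertions, deletions, and vertical ray shooting in $O(\log k)$ worst-case time per operation, using only comparisons on the coordinates. A cell is a union of $O(1)$ rectangles, so we can maintain $k$ disjoint cells for point location within the same bounds. Each cell at level $i\ge1$ has two such structures. One holds its subcells. The other, its \DEF{cache}, holds some current level-$i$ cells and starts empty. We insert a point $q$ with guide $p$ as follows.
\begin{enumerate}
\item For $i=1,2,\dots$, query $q$ in the cache of the level-$i$ cell of $p$, which we reach by parent pointers. Stop when a cached cell contains $q$, or when $i=H$. An unsuccessful query is a \DEF{miss}.
\item Descend through subcells to the level-0 cell containing $q$.
\item For each level with a miss, add the cell of $q$ to the cache of the cell of $p$.
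\item Apply Lemma~\ref{lem:insert} and split overflowing cells from the bottom up. When a cell is split, discard its cache and use back pointers to delete it from all caches.
\end{enumerate}

From now on, $M_i$ denotes the set at the end of the algorithm. We will use that $\sum_i2^{O(i)}s_i^{-\delta}=O(1)$ for every fixed $\delta>0$.

\begin{lemma}\label{lem:engine}
Suppose that for each $1\le i<H$, all but $x_i$ of the links together join at most $2^{O(i)}n/s_i^{1/4}$ pairs of cells of $M_i$. Then the algorithm takes $O(n+\sum_{i<H}2^ix_i)$ time.
\end{lemma}
\begin{proof}
A split at level $i$ costs $O(2^is_{i-1})$ apart from cache deletions, so all splits cost $O(n)$. Each point guides at most two others. By~\eqref{eq:levels}, a level-$i$ cache therefore has $O(2^is_i)$ entries, and an operation on it costs $O(2^i)$. A search that stops at level $j$ costs $O(2^j)$, including the later deletion of the entries it creates. If $j>1$, we charge this to its miss at level $j-1$. It thus suffices to show that level $i$ has at most $x_i+2^{O(i)}n/s_i^{1/12}$ misses.

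The \emph{history} of a point is the sequence of level-$i$ cells that contain it from the start of its insertion onward. By~\eqref{eq:levels}, the histories have total length $2^{O(i)}n$. So only $2^{O(i)}n/s_i^{1/12}$ links have an endpoint whose history is longer than $s_i^{1/12}$. Set these links aside, together with the $x_i$ exceptional ones.

The cells that ever contain a given final cell form a nested sequence, and a short history uses only the last $s_i^{1/12}$ of them. Hence each pair of final cells accounts for $O(s_i^{1/6})$ ordered pairs of cells at search time. Each such pair misses at most once, because its cache entry survives as long as both cells do. The remaining links therefore cause $2^{O(i)}n\,s_i^{1/6-1/4}$ misses.
\end{proof}

\section{A deterministic $O(n+\sum_e\log(1+c_e))$ algorithm}\label{sec:det}

A spanning tree $T$ yields links as follows. Root $T$ and order the children of each vertex $p$. The guide of the first child is $p$, and the guide of each later child is the preceding child. Each link \emph{uses} the one or two edges of $T$ that connect its endpoints, and each edge is used by at most two links.

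A set of segments has \DEF{density} $\lambda\ge1$ if, for every $r>0$, every square of side $r$ contains endpoints of at most $\lambda$ segments of length at least $r$. In particular, all degrees are at most $\lambda$. The following fact is standard.

\begin{lemma}\label{lem:emst}
A Euclidean minimum spanning tree has density $O(1)$.
\end{lemma}
\begin{proof}
Otherwise, by pigeonhole, it has edges with $|pq|\ge|p'q'|\ge r$ and $|pp'|\le r/3$ whose directions differ by at most $30^\circ$. Then $|qq'|\le r/3+|pq|-(1-2\sin15^\circ)|p'q'|<|pq|$. So we could replace $pq$ by one of the shorter segments $pp'$ and $qq'$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $F$ be a spanning forest of $P$ with density $\lambda$ and at most $\sqrt n$ components, and let $1\le i<H$. By deleting edges, we can divide $F$ into $2^{O(i)}\lambda n/s_i^{1/3}$ subtrees, called \DEF{pieces}, such that the vertices of each piece lie in $O(1)$ cells of $M_i$.
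\end{lemma}
\begin{proof}
Let $u=\lceil s_i^{1/3}\rceil$. Root the trees. Repeatedly take a lowest vertex whose subtree has more than $u$ vertices, and delete its incident edges. After $O(\lambda n/u)$ deletions, all components have at most $u$ vertices. Next, for every box of $M_i$, say of size $\sigma$, delete the edges longer than $\sigma/u$ that have an endpoint within distance $\sigma$ of the box. There are $O(\lambda u^2)$ such edges per box. By~\eqref{eq:levels}, the number of pieces is as claimed.

Consider a piece whose longest edge has length $\delta$. Suppose it has a vertex $p$ in a box of $M_i$ of size $\sigma<u\delta$. On a path from $p$ through the longest edge, the first edge longer than $\sigma/u$ starts within distance $\sigma$ of $p$. But that edge was deleted. So only boxes of $M_i$ of size at least $u\delta$ contain vertices of the piece. The piece has diameter at most $u\delta$, and Lemma~\ref{lem:pack} applies.
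\end{proof}

The following consequence will be needed in Section~\ref{sec:flip}.

\begin{corollary}\label{cor:dense}
Given a spanning forest of $P$ with density $\lambda$ and at most $\sqrt n$ components, we can compute a box tree for $P$, and $\DT(P)$, in $O(n\log(2\lambda))$ deterministic time.
\end{corollary}
\begin{proof}
Extend the forest to a tree and order the children arbitrarily. With $N$ pieces, only $N-1$ tree edges join different pieces, so the links join $O(N)$ pairs of cells. Apply Lemma~\ref{lem:engine} with $x_i=0$ if $s_i^{1/12}\ge\lambda$ and $x_i=n$ otherwise. Then apply Lemma~\ref{lem:convert}.
\end{proof}

A predicted tree need not have low density. In that case we take the pieces from $\EMST(P)$, which appears only in the analysis.

\begin{lemma}\label{lem:cross}
Let $T$ be a spanning tree of $P$ with the edges at each vertex sorted by angle, and let $F\subseteq T$ be crossing-free. For each $i$, let $X_i$ be a set of $O(n/s_i^{1/3})$ edges of $\EMST(P)$, and let $y_i$ count the edges of $F$ that cross more than $s_i^{1/12}$ edges of $\EMST(P)\setminus X_i$. Given only $T$, we can compute $\DT(P)$ in deterministic time
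\[O\Big(n+|T\setminus F|\log n+\sum_{i<H}2^iy_i\Big).\]
\end{lemma}
\begin{proof}
Order the children of each vertex counterclockwise, starting after the parent edge, and run the algorithm of Section~\ref{sec:inc}. Fix $i$. Divide $\EMST(P)$ as in Lemma~\ref{lem:pieces} and also delete $X_i$. This leaves $N=2^{O(i)}n/s_i^{1/3}$ pieces. Set aside the $x_i\le2(|T\setminus F|+y_i)$ links that use an edge of $T\setminus F$ or an edge counted by $y_i$.

Draw each remaining link as a curve close to the edges it uses. A link between siblings goes around their parent through the sector between its two edges. A link to a first child runs along the unused side of its edge. These curves meet only at endpoints. Each crosses at most $c=2s_i^{1/12}+6$ edges of the pieces, where the term 6 accounts for the edges at the parent.

Suppose that the curves join $E$ pairs of distinct pieces. For each pair choose one curve, and shorten it so that it touches these two pieces only at its ends. Sample each piece independently with probability $1/(c+1)$. Keep a curve if its two pieces are sampled and no piece that it crosses is. This happens with probability at least $1/(e(c+1)^2)$. Contracting the sampled pieces turns the kept curves into a simple planar graph. Taking expectations gives $E/(e(c+1)^2)\le3N/(c+1)$, so $E=O(cN)$.

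The remaining links thus join $O(E+N)=2^{O(i)}n/s_i^{1/4}$ pairs of cells. Lemmas~\ref{lem:engine} and~\ref{lem:convert} finish the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Given a crossing-free spanning tree $T$ of a set $P$ of $n$ points, with the edges at each vertex sorted by angle, we can compute $\DT(P)$ in $O(n+\sum_{e\in T}\log(1+c_e))$ deterministic time, where $c_e$ is the (unknown) number of edges of $\EMST(P)$ that $e$ crosses.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cross} with $F=T$ and $X_i=\emptyset$. An edge $e$ is counted by $y_i$ only if $2^i<12\log c_e$, so it contributes $O(\log(1+c_e))$ in total.
\end{proof}

\begin{corollary}\label{cor:main}
Given a triangulation $G\neq\DT(P)$ of $P$, we can compute $\DT(P)$ in deterministic time
\[O\big(n+D\log(1+X/D)\big),\qquad X=\min\{\Dcross,\Dvio\}.\]
This is at most each of $O(n+D\log n)$, $O(n\log(2+X/n))$, and $O(n\log(2+\min\{\dcross,\dvio\}))$.
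\end{corollary}
\begin{proof}
Take any spanning tree $T$ of $G$. At most $D$ of its edges have $c_e>0$, and $\sum_ec_e\le\Dcross$. Let $\triangle$ be a triangle of $G$ incident to $e$. As observed in~\cite{CCG}, a Delaunay edge that crosses $e$ has an endpoint strictly inside the circumcircle of $\triangle$; otherwise both edges would be Delaunay edges of their four endpoints. Since $\EMST(P)$ has degrees at most 6, we get $\sum_ec_e\le18\Dvio$. The bounds follow because the logarithm is concave and $x\log(1+X/x)$ increases with $x$.
\end{proof}

\begin{corollary}
Given a spanning tree $T$ of $P$, possibly with crossings, that has $k$ edges outside $\EMST(P)$, we can compute $\EMST(P)$ in $O(n+k\log n)$ deterministic time.
\end{corollary}
\begin{proof}
The degrees of $T$ exceed 6 by at most $2k$ in total, so sorting by angle takes $O(n+k\log n)$ time. Apply Lemma~\ref{lem:cross} with $F=T\cap\EMST(P)$.
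\end{proof}

\section{An $O(n\log(2/\rho))$ algorithm in the probabilistic model}

Bounding the largest $c_e$, as in~\cite{CCG}, loses a $\log\log n$ term. We show instead that a small set $X_i$ accounts for all the large crossing numbers.

\begin{theorem}\label{thm:prob}
Let $R$ be a random set of Delaunay edges such that $\Pr[R\cap Y=\emptyset]\le(1-\rho)^{|Y|}$ for every $Y\subseteq\EMST(P)$. For any constant $c$, the following holds with probability at least $1-n^{-c}$: for every triangulation $G\supseteq R$, the algorithm of Theorem~\ref{thm:main}, run on any spanning tree of $G$, takes $O(n\log(2/\rho))$ time.
\end{theorem}
\begin{proof}
For $1\le j\le3n$, let $z_j=\ln(3en/j)\ge1$. There are at most $e^{2jz_j}$ subsets of $P$ with at most $2j$ points, and each supports $2^{O(j)}$ crossing-free graphs~\cite{ACNS}. So there are $e^{O(jz_j)}$ crossing-free sets of $j$ segments on $P$. If such a set crosses more than $Ajz_j/\rho$ distinct edges of $\EMST(P)$, it avoids crossing $R$ with probability at most $e^{-Ajz_j}$. Note that $jz_j\ge\ln n$. For a large constant $A$, a union bound gives the following with probability at least $1-n^{-c}$, for all $G\supseteq R$ and all $j$:
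\[\text{any $j$ edges of $G$ cross at most $Ajz_j/\rho$ distinct edges of $\EMST(P)$.}\]

Fix a level $i$ with $k:=s_i^{1/12}\ge(A/\rho)^2$. Start with $X_i=\emptyset$. While some edge of $G$ crosses more than $k$ edges of $\EMST(P)\setminus X_i$, add those edges to $X_i$. At the end, $y_i=0$. If there were $j\ge1$ rounds, then $jk\le|X_i|\le Ajz_j/\rho$, so $z_j\ge\sqrt k\ge A/\rho$. Hence
\[|X_i|\le jz_j^2=3en\,z_j^2e^{-z_j}=O(n/k^4)=O(n/s_i^{1/3}).\]
The other levels have $2^i=O(\log(2/\rho))$, and there we use $X_i=\emptyset$ and $y_i\le n$. Now apply Lemma~\ref{lem:cross}.
\end{proof}

The hypothesis holds in the probabilistic model. It also holds in the random flip model of~\cite{CCG}.

\begin{corollary}
Obtain $G$ from $\DT(P)$ in $k$ steps, each of which picks a uniformly random edge and flips it if possible. Then $\DT(P)$ can be computed from $G$ in $O(n+k)$ time with high probability.
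\end{corollary}
\begin{proof}
Label the $m$ edges, and let a flipped edge pass on its label. Let $R$ consist of the Delaunay edges whose labels are never picked. The events that the individual labels are picked are negatively associated~\cite{DR}. So Theorem~\ref{thm:prob} applies with $\rho=(1-1/m)^k$, and $\log(1/\rho)=O(k/n)$.
\end{proof}

\section{A randomized $O(n+\Dflip(\log\log n)^6)$ algorithm}\label{sec:flip}

Let $L=\log\log n$. Enclose $P$ in a triangle, and fix a triangulation of the ring between this triangle and the convex hull. This takes linear time. Until the end of the proof of Theorem~\ref{thm:subset}, we add the ring to every triangulation of $P$.

\subsection{Alternations require flips}

A \DEF{chain} is a sequence of points with increasing $x$-coordinates in which consecutive points, and hence any two points, span a slope in $(-1,1)$.

Let $Z$ be a trapezoid inside the enclosing triangle, with two vertical sides called \DEF{walls}. Cut $Z$ into \DEF{layers} by disjoint wall-to-wall \DEF{chords}. Assume that no vertex lies on a chord or on $\partial Z$, and that no segment between two vertices passes through a corner of a layer. Take any binary tree whose leaves are the layers in order. For an inner node $v$, let $A_v$ and $B_v$ be the unions of the layers of its upper and lower child, and let $\ell_v$ be the chord between them. Define:
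\begin{itemize}
\item $a_v$, the largest number of times that a chain in $P\cap(A_v\cup B_v)$ switches between $A_v$ and $B_v$;
\item $g_v$, the number of edges of $G$ that cross $\ell_v$ and have an endpoint in $Z$.
\end{itemize}

\begin{lemma}\label{lem:wilber}
Suppose that a flip sequence from $G$ to $\DT(P)$ has $f$ flips whose quadrilateral has a vertex in $Z$. Then every set $V$ of inner nodes satisfies $\sum_{v\in V}a_v=O(f+\sum_{v\in V}(1+g_v))$.
\end{lemma}
\begin{proof}
\emph{Faces.} Given a triangulation, subdivide $Z$ using only the edges that have an endpoint in $Z$. Every point inside $Z$ keeps all its edges, so the faces are convex.

Each face has $O(1)$ vertices. Indeed, the omitted edges cut the face into clipped triangles, whose adjacency graph is a tree. A triangle with a vertex in $Z$ has at most one omitted edge, so only leaves of this tree contribute sides that are not on $\partial Z$. If the tree has more than one node, the omitted edges of its leaves cut off disjoint parts of $Z$. Each such part contains a corner of $Z$, so there are at most four leaves.

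A flip with no vertex in $Z$ does not change the subdivision. Any other flip causes at most two \emph{steps}: the deletion of one diagonal and the insertion of the other. In a step, a face $F$ is replaced by two faces $F_1,F_2$ with a common side $e$, or conversely. The face $F$ is convex because the flipped quadrilateral is. Charge the step to $v$ if the vertices of $F_1$ and $F_2$ include one in $A_v$ and one in $B_v$. Then $v$ is the lowest common ancestor of two of $O(1)$ layers, so each step is charged $O(1)$ times.

\emph{A potential.} Fix $v$ and drop the subscripts. A face is \emph{mixed} if it has vertices in both $A$ and $B$. It is \emph{piercing} if it meets $\ell$ and has a vertex in $B$ but none in $A$. A face that meets $\ell$ and has no vertex in $A$ runs across $A$ from bottom to top, so it splits $P\cap A$ into a left and a right part. Let $\Phi$ be the number of mixed faces plus the number of distinct splits, with both parts nonempty, that are induced by piercing faces.

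For $G$ we have $\Phi\le1+g_v$, since at most that many faces meet $\ell$. A step charged to $v$ changes $\Phi$ by $O(1)$. We claim that other steps leave $\Phi$ unchanged. They involve no mixed face. If $F_1$ and $F_2$ have no vertex in $B$, they involve no piercing face either. So suppose that they have no vertex in $A$, and that $F$ meets $\ell$. Then $F$ and every $F_j$ that meets $\ell$ induce the same split, and we may assume that both its parts are nonempty. We show that $F$ is piercing exactly when some $F_j$ is.
\begin{itemize}
\item Suppose that $F_j$ has a vertex in $B$ but $F$ has none. That vertex lies in the interior of a side of $F$ along a wall, and this side spans all of $A\cup B$. Then one part of the split is empty, a contradiction.
\item Suppose that $F$ has a vertex $z\in B$, say $z\in F_1$. If $F_1$ meets $\ell$, it is piercing. Otherwise $e$ lies below $\ell$, and a segment from $z$ to $F_2\cap\ell$ meets $e$ within $B$. Hence an endpoint of $e$ lies in $B$, and $F_2$ is piercing.
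\end{itemize}

\emph{The final value.} It remains to show that $a_v=O(1+\Phi)$ for $\DT(P)$. Take a chain $p_1,q_1,\dots,p_m,q_m$ with $p_j\in A$, $q_j\in B$, and $m\ge a_v/2-1$.

No edge has four chain points in its $x$-range that lie alternately above and below it. Such an edge would cross the path through the four points three times, so it would lie in the convex hull and be a Delaunay edge. But the two middle points would see it at obtuse angles from opposite sides, which is impossible for a Delaunay edge. Consequently:
\begin{quote}
$(*)$ A part of an edge lying above $\ell$ passes below at most two of the $p_j$. A part lying below $\ell$ passes above at most two of the $q_j$.
\end{quote}
Write $\bar z$ for the vertical projection of $z$ onto $\ell$. We use $(*)$ three times.
\begin{enumerate}
\item Every interval of $\ell$ containing five of the $\bar q_j$ meets a face with a vertex in $B$. Otherwise all faces meeting the interval run across $B$. Within $B$, their union is a region between two sides that contains no point of $P$. Each of the five segments $q_j\bar q_j$ crosses one of these two sides, contradicting $(*)$.
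\item A face contains $O(1)$ of the $\bar p_j$. For each of them, one of its $O(1)$ upper sides passes below $p_j$ or ends at $p_j$.
\item For a piercing face $F$, the number of $p_j$ in the left part of its split differs by at most two from the number of $\bar p_j$ to the left of $F\cap\ell$. A discrepancy requires $p_j\bar p_j$ to cross the left side of $F\cap A$.
\end{enumerate}
Choose $\Omega(m)-O(1)$ intervals as in (1), separated from each other and from the ends of the chain by a large constant number of the $\bar p_j$. By (2), the resulting faces are distinct. Each is mixed or piercing. By (2) and (3), the piercing ones induce distinct splits with both parts nonempty.
\end{proof}

\subsection{The algorithm}

We use the following known results.
\begin{itemize}
\item For any $t$, the triangles of $G$ can be partitioned in $O(n)$ time into \DEF{regions} of $O(t)$ triangles, with $O(n/\sqrt t)$ \DEF{boundary edges} between different regions. This is a $t$-division of the dual graph~\cite{KMS}.
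\item $\DT(S\cup S')$ can be computed from $\DT(S)$ and $\DT(S')$ in linear time~\cite{Kir79}.
\item Finger trees support splitting and concatenation in amortized time logarithmic in the size of the smaller part~\cite{HP}. So two sorted lists with $N$ elements in total, which alternate $b\ge1$ times, can be merged in $O(b\log(2+N/b))$ time.
\end{itemize}

Let $\eps=1/100$. Fix $O(1)$ rotated coordinate \DEF{frames} such that every direction is within angle $\eps/8$ of the $x$-axis of one of them. A \DEF{wedge} is a triangle that, in a frame assigned to it, has one vertical side and two sides with slopes in $[-\eps,\eps]$. A convex polygon is \DEF{fat} if its area is at least a suitable constant times its squared diameter.

\begin{lemma}\label{lem:wedge}
Every triangle can be cut into at most two convex polygons, each with at most four sides, and each either fat or a wedge.
\end{lemma}
\begin{proof}
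If all angles are at least $\eps/4$, the triangle is fat. Otherwise choose a frame in which both sides at the smallest angle have slopes in $[-\eps/2,\eps/2]$. If the third side has slope in $[-\eps,\eps]$, cut vertically through the middle vertex. If not, its direction differs by $\Omega(\eps)$ from the other two. Then cut vertically at a distance from the third side equal to its length. This leaves a wedge and a fat quadrilateral. If the cut misses the triangle, the triangle is fat.
\end{proof}

A segment $e$ in a convex set $K$ is \DEF{thick} for $K$ if $K$ has area $\Omega(|e|^2)$ within distance $O(|e|)$ of $e$.

\begin{lemma}\label{lem:thick}
Suppose that each of several interior-disjoint convex sets contains a set of thick segments of density $O(1)$. Then the union of these sets of segments has density $O(1)$.
\end{lemma}
\begin{proof}
Suppose that a thick segment for $K$ has length at least $r$ and an endpoint in a given square of side $r$. Scaling toward that endpoint shows that $K$ has area $\Omega(r^2)$ within distance $O(r)$ of the square. This can hold for only $O(1)$ of the sets.
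\end{proof}

\begin{theorem}\label{thm:subset}
Given a triangulation $G$ of a set $P$ of $n$ points and any subset $S\subseteq P$, we can compute $\DT(S)$ in $O(n+(|S|+\Dflip)(\log\log n)^2)$ expected time, where $\Dflip$ is the (unknown) flip distance from $G$ to $\DT(P)$.
\end{theorem}
\begin{proof}
We build a hierarchy of convex polygons and compute $\DT(S\cap Q)$ for each polygon $Q$, from the bottom up.

\paragraph{The hierarchy.}
Compute a $t$-division with $t=\log^cn$, for a large constant $c$. The root of the hierarchy is the enclosing triangle. Let $\mu_Q$ be the number of boundary edges that meet the interior of $Q$. If $\mu_Q=0$, then $Q$ is a leaf.

Otherwise sample $r=\lceil\mu_Q^{1/10}\rceil$ of these edges, or take them all if $\mu_Q$ is below a constant, and form their trapezoidal decomposition within $Q$. By Clarkson and Shor~\cite{CS}, with constant probability each of the $O(r)$ trapezoids meets $O((\mu_Q/r)\log r)$ boundary edges, and these numbers sum to $O(\mu_Q)$. Test this by a plane sweep, aborted if it finds too many crossings, and repeat until it holds. Cut the trapezoids into triangles and apply Lemma~\ref{lem:wedge}. The resulting polygons are the children of $Q$.

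The depth is $O(L)$, and the sum of the $\mu_Q$ grows by a constant factor from one depth to the next. For large $c$ we therefore have
\begin{equation}\label{eq:mu}
\sum_Q(\mu_Q+1)\le 2^{O(L)}n/\sqrt t=O(n/\log^2n).
\end{equation}
In particular, the construction takes $O(n)$ expected time.

The interior of each leaf lies in one region, which we find by point location~\cite{Kir83}. Let region $\gamma$ contain $k_\gamma$ leaves. Locate each point of $S$ among the leaves of a region incident to it. Since $\log k_\gamma\le\log t+k_\gamma/t$, this takes $O(n+|S|L)$ time. By general position, each leaf has $O(1)$ points on its boundary. Remove these points from $S$, triangulate them from scratch, and merge them back at the end, all in $O(n)$ time. Computing $\DT(S\cap Q)$ for all leaves costs $O(|S|L)$, since each holds $O(t)$ points.

A non-boundary edge of region $\gamma$ meets the interiors of at most $k_\gamma$ polygons of any one depth. Together with~\eqref{eq:mu}, this gives:
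\begin{equation}\label{eq:inc}
\text{at each depth, there are $O(tn)$ pairs $(e,Q)$ where $e\in G$ meets the interior of $Q$.}
\end{equation}

\paragraph{Combining the children.}
Let $Q$ have $k$ children and $N$ points of $S$. If $N=O(k^4)$, compute $\DT(S\cap Q)$ from scratch. Otherwise we build a graph $\Gamma$ on these points with density $O(\log n)$ and $O(k^2)$ components. Corollary~\ref{cor:dense}, applied to a spanning forest of $\Gamma$, then gives $\DT(S\cap Q)$ in $O(NL)$ time. By~\eqref{eq:mu}, costs of $O(k^4\log n)$ per polygon sum to $O(n)$, and we ignore them.

For each fat child, add the minimum spanning tree of its points to $\Gamma$. The wedges are handled one frame at a time.

A \emph{band} is the region over an $x$-interval between two lines with slopes in $[-\eps,\eps]$; a wedge is a special case. Let $w(p)$ be the height of the band at $x(p)$. Points $p,p'$ of the band with $x(p)\le x(p')$ are \emph{close} if $x(p')\le x(p)+2w(p)$. Points that are not close span a slope in $(-1,1)$. A \emph{run} in an $x$-sorted list is a maximal sublist in which consecutive points are close. To \emph{contract} a run is to remove all its points but the first. Since $x(p)+2w(p)$ increases with $x(p)$, the survivor is not close to its new successor.
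\begin{enumerate}
\item In each wedge, root the minimum spanning tree of its points. Add to $\Gamma$ the parent edge of each point $p$ if its length is at most $w(p)$. Call all other points \emph{active}, including the root. By Lemma~\ref{lem:emst}, only $O(1)$ active points lie within $x$-distance $4w(p)$ of any point $p$.

\item Sort the active points of each wedge by $x$. To do so in linear time, use Corollary~\ref{cor:dense} to build a box tree for the points of the wedge in the coordinates $(x-y,x+y)$. Read its leaves, visiting the lower side of each cut first. This lists $p$ before $p'$ whenever $x(p')-x(p)>|y(p')-y(p)|$. So each active point is in $O(1)$ inversions, and insertion sort finishes the job. Then contract every run, adding the edges between its consecutive points to $\Gamma$. What remains is a chain.

\item Cut $Q$ into slabs by vertical lines through the vertices of $Q$ and of its wedges. Distribute each chain among the slabs by a scan, discarding the $O(k)$ points that lie on the lines. Sort the wedges crossing each slab from bottom to top.

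\item Let $J=\Theta(t\log n)$ be a power of two. In each slab, number the wedges consecutively, starting from a uniformly random number in $\{0,\dots,J-1\}$. Form the binary trie of these numbers, which has height $O(\log n)$. The band of a trie node is the part of the slab from the bottom of its first wedge to the top of its last.

\item Process the trie from the bottom up. At a node with two children, merge their chains by $x$, using finger trees. With respect to the band of the node, contract every run that contains points of both chains. Such runs are found by scanning outward from the alternations. The result is again a chain.

For each removed point $p'$, add one edge to $\Gamma$. If $p'$ is close to its predecessor in its own chain, join these two points. Otherwise join $p'$ to its predecessor $p$ in the merged list, but omit this edge if $w(p)$ exceeds the width of the slab.

\item Add the edges between consecutive points of the chain at the root of each trie.
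\end{enumerate}

\paragraph{The graph $\Gamma$.}
The edges along a chain have density $O(1)$. Consider the edges of the second kind at one node in step~5. Each has length $O(w(p))$, and no two of their removed endpoints from the same chain are close. So these edges also have density $O(1)$, and at most two of them are omitted. The edges added for one wedge in step~2 have density $O(1)$ by step~1.

Every edge is thick for the convex set in which it was created. That set is a fat child, a wedge (steps 1 and 2), the band of a node (step 5), or the infinite vertical strip of a slab (step 6). For step~5, this holds because the length of the edge is at most a constant times both the height and the width of the band. Within one frame, the bands of trie nodes of equal height are interior-disjoint. Lemma~\ref{lem:thick}, applied $O(\log n)$ times, shows that $\Gamma$ has density $O(\log n)$.

Every point is connected to a point of a fat child, a discarded point, a point whose edge was omitted, or a root chain. Hence $\Gamma$ has $O(k^2)$ components.

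\paragraph{The cost of step 5.}
All other steps take $O(N)$ time. Suppose that trie node $v$ merges $N_v$ points with $b_v$ alternations. Contractions cost $O(b_v)$ plus $O(1)$ per removed point. Call $v$ \emph{high} if its height exceeds $\log J$. Every other node costs $O(N_v)$, for a total of $O(NL)$. A high node costs $O(b_v\log(2+N_v/b_v))=O(b_vL+N_v/\log n)$, and the second terms sum to $O(N)$.

To bound $\sum b_v$, apply Lemma~\ref{lem:wilber} to each slab. Let $Z$ be the slab of $Q$, shrunk slightly. For each wedge but the last, place a generic chord inside the wedge, just below its top side and above its points of $S$. Use the trie with its one-child nodes suppressed. Removing a point destroys at most two alternations, so $b_v$ is at most $a_v$ plus twice the number of points removed at $v$.

Now sum over all polygons of one depth, for one frame. The trapezoids $Z$ are disjoint, so each flip of a shortest flip sequence counts for at most four of them. An edge has endpoints in at most two of them, so by~\eqref{eq:inc} the numbers $g_v$ sum to $O(tn)$ over all chords. A chord belongs to a high node only if its wedge has a number congruent to $-1$ modulo $J$, which has probability $1/J$. Therefore
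\[\mathbb E\Big[\sum_{v\text{ high}}b_v\Big]=O(|S|+\Dflip+n/\log n).\]
Each of the $O(L)$ depths thus costs $O((|S|+\Dflip+n/\log n)L)$ in expectation.
\end{proof}

Taking $S=P$ gives the bound $O((n+\Dflip)L^2)$. To make the dependence on $n$ linear, we use the division into good and bad regions from~\cite[Theorem~2.1]{CCG}, with much smaller regions.

\begin{theorem}\label{thm:flip}
Given a triangulation $G$ of a set $P$ of $n$ points, we can compute $\DT(P)$ in $O(n+\Dflip(\log\log n)^6)$ expected time.
\end{theorem}
\begin{proof}
Compute a $t$-division of $G$, without the ring, for $t=L^4$. A \emph{border triangle} is one with a boundary edge. Let $V$ be the set of the $O(n/L^2)$ vertices of border triangles, and compute $\DT(V)$ by Theorem~\ref{thm:subset}. A region is \emph{good} if its border triangles belong to $\DT(V)$ and every edge between two of its triangles is locally Delaunay. Testing this takes $O(n)$ time in total. Let $U$ be the set of vertices of good regions that are not in $V$.

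We claim that all triangles of good regions belong to $\DT(V\cup U)$. Suppose that $z\in V\cup U$ lies inside the circumcircle of one of them, and walk straight from that triangle to $z$. Crossing a locally Delaunay edge keeps $z$ inside the current circumcircle. So the walk leaves the region, through a border triangle $\triangle\in\DT(V)$ whose circumcircle contains $z$. Thus $z\in U$.

Let $\psi$ be the piecewise linear interpolation of $x^2+y^2$ on $G$, minus the affine function that agrees with it on $\triangle$. Then $\psi(z)<0$, while $\psi\ge0$ on $V$ and hence on all boundary edges. Walk straight from $z$ to a generic point $z'$ of $\triangle$. Until the walk leaves the good region of $z$, the function $\psi$ is convex along it. The walk must leave, because $\psi$ vanishes near $z'$. When it does, through a border triangle $\triangle'$, the function $\psi$ is nonnegative and strictly increasing. So the affine function that agrees with $\psi$ on $\triangle'$ is positive at $z'$, and hence at a vertex of $\triangle$. This vertex lies inside the circumcircle of $\triangle'\in\DT(V)$, a contradiction.

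All triangles at a point of $U$ lie in one good region. By the claim, every edge of $\DT(V\cup U)$ therefore belongs to a good region or to $\DT(V)$. We find $\EMST(V\cup U)$ among these $O(n)$ edges in linear expected time~\cite{KKT}, and then $\DT(V\cup U)$ by Corollary~\ref{cor:dense}.

A region that is not good has a non-Delaunay triangle, and hence a non-Delaunay edge. So only $O(Dt)=O(\Dflip L^4)$ points remain. We compute their Delaunay triangulation by Theorem~\ref{thm:subset} and merge it with $\DT(V\cup U)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ack} E. Ackerman, M. M. Allen, G. Barequet, M. L\"offler, J. Mermelstein, D. L. Souvaine, and C. D. T\'oth. The flip diameter of rectangulations and convex subdivisions. arXiv:1312.4429.
\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn, and E. Szemer\'edi. Crossing-free subgraphs. \emph{Ann. Discrete Math.} 12, 1982.
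\bibitem{AT} A. Andersson and M. Thorup. Dynamic ordered sets with exponential search trees. \emph{J. ACM} 54, 2007.
\bibitem{AMNSW} S. Arya, D. M. Mount, N. S. Netanyahu, R. Silverman, and A. Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J. ACM} 45, 1998.
\bibitem{Bes} S. N. Bespamyatnikh. An optimal algorithm for closest-pair maintenance. \emph{Discrete Comput. Geom.} 19, 1998.
\bibitem{CCG} S. Cabello, T. M. Chan, and P. Giannopoulos. Delaunay triangulations with predictions. arXiv:2601.08106, 2026.
\bibitem{CK} P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM} 42, 1995.
\bibitem{CT} D. Cheriton and R. E. Tarjan. Finding minimum spanning trees. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{CW} F. Chin and C. A. Wang. Finding the constrained Delaunay triangulation and constrained Voronoi diagram of a simple polygon in linear time. \emph{SIAM J. Comput.} 28, 1998.
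\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{DHIP} E. D. Demaine, D. Harmon, J. Iacono, and M. P\u{a}tra\c{s}cu. Dynamic optimality---almost. \emph{SIAM J. Comput.} 37, 2007.
\bibitem{Dev} O. Devillers. Randomization yields simple $O(n\log^*n)$ algorithms for difficult $\Omega(n)$ problems. \emph{Internat. J. Comput. Geom. Appl.} 2, 1992.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13, 1998.
\bibitem{GK} Y. Giora and H. Kaplan. Optimal dynamic vertical ray shooting in rectilinear planar subdivisions. \emph{ACM Trans. Algorithms} 5, 2009.
\bibitem{HP} R. Hinze and R. Paterson. Finger trees: a simple general-purpose data structure. \emph{J. Funct. Programming} 16, 2006.
\bibitem{HRSW} I. van der Hoog, E. Rotenberg, J. Spalding-Jamieson, and L. Wulf. The presort hierarchy for geometric problems. arXiv:2602.08843, 2026.
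\bibitem{KKT} D. R. Karger, P. N. Klein, and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42, 1995.
\bibitem{Kir79} D. G. Kirkpatrick. Efficient computation of continuous skeletons. \emph{FOCS}, 1979.
\bibitem{Kir83} D. G. Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.} 12, 1983.
\bibitem{KMS} P. N. Klein, S. Mozes, and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. \emph{STOC}, 2013.
\bibitem{KS} L. Kozma and T. Saranurak. Binary search trees and rectangulations. arXiv:1603.08151.
\bibitem{LM} M. L\"offler and W. Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. \emph{SIAM J. Comput.} 41, 2012. arXiv:1205.4738.
\bibitem{Opl} M. Opler. An optimal algorithm for sorting pattern-avoiding sequences. \emph{FOCS}, 2024.
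\bibitem{Wil} R. Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} 18, 1989.
\end{thebibliography}
}

\appendix

\section{From box trees to Delaunay triangulations}\label{app:convert}

Fix a large constant $a$. In an \emph{$a$-compressed quadtree}, each square with at least two points either is split into its four quadrants, or has a single child. That child is a square, at least $a$ times smaller and not necessarily aligned, that contains all its points. L\"offler and Mulzer~\cite[Theorem~4.17]{LM} compute $\DT(P)$ from such a tree of size $O(n)$ in $O(n)$ deterministic time on a real RAM.

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
Delete the empty boxes and suppress the nodes with one child. For each remaining node $u$, compute the bounding rectangle $R_u$ of its points. Call $u$ an \emph{$r$-node} if it is a maximal node with $\size(R_u)\le r$. Two $r$-nodes are separated by the cut of a box of size greater than $r$, and both parts of that box have size at least $r/200$. By Lemma~\ref{lem:pack}, a square of side $O(r)$ meets the rectangles of $O(1)$ $r$-nodes.

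Build the quadtree from the top down. A square $X$ of side $r$ keeps the list of the $O(1)$ $(r/8a)$-nodes whose rectangles meet it. We obtain this list from the parent's list by discarding nodes that miss $X$ and \emph{expanding} nodes that are too large into their children. If the listed nodes hold at most one point in total, $X$ is a leaf. Otherwise let $\sigma$ be the size of their common bounding rectangle. If $\sigma\le r/2a$, give $X$ a single child of side $2\sigma$ that lies in $X$ and covers the part of this rectangle within $X$. If $\sigma>r/2a$, split $X$ into quadrants.

Each node $u$ is expanded $O(1)$ times. Indeed, no two squares that expand $u$ are nested. Replace each of them that is a single child by its parent. This gives disjoint squares of side at least $4a\cdot\size(R_u)$, all meeting $R_u$.

A split square of side $r$ lies within distance $O(r)$ of two points at distance $\Theta(r)$ from each other. Fix a well-separated pair decomposition of $P$ with $O(n)$ pairs~\cite{CK}, and charge the square to the pair that separates these two points. The squares of the tree are disjoint or nested, and sides at least halve along each edge, so each pair is charged $O(1)$ times. Finally, a single child that expands no node has the same list as its parent, and is therefore split.

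The tree thus has $O(n)$ squares and is built in $O(n)$ time. Turn every square with at most one point into a leaf, and apply the theorem of L\"offler and Mulzer.
\end{proof}

\section{Matching lower bounds}\label{app:lower}

We use many small copies of a reduction from sorting, similar to the one in~\cite{CCG}. A \emph{gadget} has points $u=(-1,0)$, $u'=(2,0)$, and $p_j=(x_j,10^j\delta)$ for $1\le j\le b$. Here $x_b\in(0,1)$ is fixed, and $x_1,\dots,x_{b-1}$ are a random permutation of fixed generic numbers in $(0,1)$. Each $p_j$ lies inside the triangle $up_{j+1}u'$. So the edges $uu'$, $up_j$, $u'p_j$, and $p_jp_{j+1}$ form the same labelled triangulation for every permutation. For small $\delta$, the minimum spanning tree of the gadget is the path sorted by $x$, which reveals the permutation.

Take a generic point set and replace $m/b$ of its points by tiny independent gadgets, so that there are $n$ points in total. If the gadgets are small enough, no circle through three points of one gadget contains a point from outside that gadget. The Delaunay triangles outside the gadgets then do not depend on the permutations. Let $G$ consist of these triangles and the gadget triangulations. Then $D=O(m)$, both $\dcross$ and $\dvio$ are $O(b)$, and both $\Dcross$ and $\Dvio$ are $O(mb)$.

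The labelled graph $G$ is always the same, and $\DT(P)$ reveals all the permutations after $O(n)$ further comparisons. An algorithm learns about the coordinates only through comparisons. It therefore needs $\Omega(n+m\log b)$ expected time, even if it is randomized. This matches Corollary~\ref{cor:main}.

For the probabilistic model with $\rho\ge1/n$, take $b=\Theta(1/\rho)$ and $m=\Theta(n)$. With constant probability, independently of its permutation, a gadget has none of its Delaunay edges kept. The adversary uses the triangulation above in those gadgets and Delaunay edges elsewhere. This forces $\Omega(n\log(2/\rho))$ time.

\end{document}
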